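# Homogenization of plates without periodicity, from the von Kármán to the Kirchhoff regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velčić proved that every composite plate, periodic or not, has along a subsequence a homogenized von Kármán limit at energy $h^4$. We treat all energies between $h^4$ and $h^2$, including Kirchhoff's bending regime, again without periodicity. The $\Gamma$-limit is given by Velčić's density if the curvature and the membrane stress of the linear correctors oscillate below an explicit length. Given either condition, the other is necessary. For plates symmetric about the midplane this gives a necessary and sufficient criterion. In each of these regimes we also show that, without the conditions, the limit can be nonlocal or non-quadratic.

## 1. Introduction

For homogeneous plates of thickness $h$, Friesecke, James and Müller [FJM1, FJM2] derived Kirchhoff's theory at energy $h^2$, a constrained theory at energy $h^p$ with $2<p<4$, and von Kármán's theory at energy $h^4$. For composites, the best results known to me are the following.

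* **Energy $h^4$.** Velčić [V] treated arbitrary composites, extending the periodic result [NV]. His method also covers rods [MV2] and linear elasticity [BV].
* **Energy $h^2$, structured media.** A quadratic limit is known for $\varepsilon$-periodic media with $\varepsilon\lesssim h$ [HNV] or $h\ll\varepsilon\ll\sqrt h$ [V2]. It is also known for two periodic scales [BDF], stationary ergodic media [HPV], locally periodic prestrained media [BNPS], and oscillations across the thickness [MV1]. General in-plane oscillations are explicitly left open in [MV1].
* **Energy $h^2$, long periods.** For $\varepsilon\gg\sqrt h$ a different, discontinuous density appears [CC]; see also [NO]. These works do not cover $\varepsilon\sim\sqrt h$.

I know of no corresponding result for $2<p<4$.

This paper extends Velčić's theorem to the whole range $2\le p<4$. The relevant length is $\ell=h^{1-p/4}$.

1. Theorem 1 proves $\Gamma$-convergence with no periodicity or stationarity, under two conditions on the linear correctors at the length $\ell$. It also proves their necessity in the sense stated above. At $p=4$ both conditions hold for every composite.
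2. Proposition 2 verifies the conditions for several classes, including almost periodic media on any scale $\varepsilon\ll\ell$.
3. Theorem 3 shows that Velčić's unconditional theorem has no analogue for any $p<4$. In particular, in the critical periodic bending regime $h=\varepsilon^2$ the limit is in general not quadratic.

I do not identify the limit when the conditions fail, and I do not consider prestrain.

## 2. Setting and results

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain, $I=(-\frac12,\frac12)$, $\Omega=\omega\times I$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$. The thickness $h$ runs through a sequence tending to $0$, and the index $h$ is often dropped. Unlabelled norms are $L^2$ norms. A sequence is *2-equi-integrable* if its squares are equi-integrable.

Let $\mathbb S$ be the space of symmetric $2\times2$ matrices. Planar vectors and matrices are extended to three dimensions by zeros, and $G''$ is the upper left $2\times 2$ block of $G$. Put
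$$N(Z)=\int_IZ''\,dx_3,\qquad \kappa(Z)=12\int_Ix_3Z''\,dx_3 .$$
We write $\operatorname{curl}a=\partial_1a_2-\partial_2a_1$, applied to matrices row by row, and
$$\operatorname{inc}m=\partial_{11}m_{22}+\partial_{22}m_{11}-\partial_{12}(m_{12}+m_{21}).$$

### The energy

A *composite* is, as in [V], a sequence of frame-indifferent Borel functions $W_h:\Omega\times\mathbb R^{3\times3}\to[0,\infty]$ such that
$$W_h(x,G)\ge\alpha\operatorname{dist}^2(G,SO(3)),\qquad |W_h(x,\mathrm{Id}+G)-Q_h(x,G)|\le r(|G|)|G|^2 .$$
Here $r$ is monotone with $r(0+)=0$, and $Q_h(x,G)=\mathbb L_h(x)G:G$ with $\mathbb L_h$ symmetric and
$$\alpha|\operatorname{sym}G|^2\le Q_h(x,G)\le\beta|\operatorname{sym}G|^2 .$$

Let $h\ll\delta=\delta_h\le1$, with either $\delta\equiv1$ or $\delta\to0$. Define
$$\mathcal I_h(y)=\frac1{(h\delta)^2}\int_\Omega W_h(x,\nabla_hy)\,dx,\qquad \ell=\sqrt{h/\delta}.$$
Then $h\ll\ell\to0$. Energy $h^p$ corresponds to $\delta=h^{p/2-1}$. We assume that $\partial\omega$ is piecewise $C^1$ if $\delta\equiv1$, and that $\omega$ is convex if $\delta\to0$.

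The limit *states* $v$, their curvatures $B_v$, and convergence are defined as follows.

* If $\delta\equiv1$, a state is an isometric immersion $v\in H^2(\omega;\mathbb R^3)$ with normal $n_v=\partial_1v\wedge\partial_2v$, and $B_v=\nabla v^T\nabla n_v$. Convergence $y_h\to v$ is convergence in $L^2(\Omega)$.
* If $\delta\to0$, a state is a function $v\in H^2(\omega)$ with $\det\nabla^2v=0$, and $B_v=-\nabla^2v$. Convergence $y_h\to v$ means that $\nabla_hy_h\to\mathrm{Id}$ and $\delta^{-1}\int_Iy_{h,3}\,dx_3\to v$ in $L^2$.

In both cases $B_v$ is symmetric, curl-free and singular. For a unit vector $\nu$, let $v_\nu$ be a cylinder with curvature $\nu\otimes\nu$.

Let $\mathcal F^-(v)$ and $\mathcal F^+(v)$ be the infima of $\liminf\mathcal I_h(y_h)$ and $\limsup\mathcal I_h(y_h)$ over all $y_h\to v$. By diagonal arguments, the infima are attained and $\mathcal F^+$ is lower semicontinuous.

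### Velčić's density and the correctors

A sequence of symmetric matrix fields is *null* if it has the form
$$P_h=-x_3\nabla^2\varphi_h+\operatorname{sym}\nabla_h\chi_h+o_h, \tag{1}$$
where $\varphi_h\rightharpoonup0$ in $H^2(\omega)$, $\chi_h\to0$ and $o_h\to0$ in $L^2(\Omega)$, and $\nabla_h\chi_h$ is bounded in $L^2$. Null sequences form a linear space $\mathcal N$, which is stable under multiplication by $C^\infty(\bar\omega)$. The first two terms of (1) add up to $\operatorname{sym}\nabla_h\psi_h$, where
$$\psi_h=\chi_h+(-x_3\nabla\varphi_h,\ \varphi_h/h). \tag{2}$$

By [V, Lemma 2.6, Proposition 2.9, Lemma 3.8], after passing to a subsequence there is a measurable, uniformly bounded and uniformly positive quadratic form $Q(x',\cdot,\cdot)$ on $\mathbb S\times\mathbb S$ with the following properties for all $A,B\in L^2(\omega;\mathbb S)$.

**(V1)** Along every subsequence and for every null sequence $P_h$,
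$$\liminf\int_\Omega Q_h(A+x_3B+P_h)\ge\int_\omega Q(A,B).$$

**(V2)** Along a further subsequence, these integrals converge to the right-hand side for some null sequence. It can be chosen with $o_h=0$, with $\varphi_h,\chi_h$ vanishing near the lateral boundary, and with $\nabla^2\varphi_h,\nabla_h\chi_h$ 2-equi-integrable.

Velčić's main theorem says that $Q$ is the density of the von Kármán limit. Put
$$b(x',B)=\min_{A\in\mathbb S}Q(x',A,B)=Q(x',\mathsf A(x')B,B),\qquad \mathcal F(v)=\int_\omega b(x',B_v)\,dx'.$$
The linear maps $\mathsf A(x')$ are uniformly bounded. We write $b(B,B')$ for the associated bilinear form.

Fix once and for all a subsequence along which (V2) holds for $(A,B)=(\mathsf AB_i,B_i)$, where $B_1,B_2,B_3$ is a basis of $\mathbb S$. Call the three optimal fields $Z_h^{B_i}$. For $B=\sum\zeta_iB_i$ with $\zeta_i\in C^\infty(\bar\omega)$, define the *corrector*
$$Z_h^B=\sum\zeta_iZ_h^{B_i}=\mathsf AB+x_3B-x_3\nabla^2\varphi_h^B+\operatorname{sym}\nabla_h\chi_h^B+o_h. \tag{3}$$
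Here $\varphi^B=\sum\zeta_i\varphi^{B_i}$, $\chi^B=\sum\zeta_i\chi^{B_i}$, and $o_h=0$ if $B$ is constant. Its stress, membrane stress and curvature fluctuation are
$$\Sigma_h^B=\mathbb L_hZ_h^B,\qquad N_h^B=N(\Sigma_h^B),\qquad K_h^B=\kappa(Z_h^B)-B .$$
All these sequences are 2-equi-integrable. By (3) and Lemma 4 below, $K_h^B$ and $N_h^B$ tend weakly to $0$, and the correctors are unique up to $o(1)$ in $L^2$.

Embed $\bar\omega$ in a large flat torus $\mathbb T$ and extend functions by zero. Call a bounded sequence $f_h$ in $L^2(\mathbb T)$ *fine* if $\|e^{\ell^2\Delta}f_h\|\to0$. Equivalently,
$$\sum_{|\xi|\le L/\ell}|\hat f_h(\xi)|^2\to0\quad\text{for every }L .$$
A fine sequence therefore tends to $0$ after mollification at any fixed multiple of $\ell$. Multiplication by a fixed continuous function preserves fineness, by approximation with trigonometric polynomials.

Our two conditions are:

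**(K)** $K_h^B$ is fine for every $B\in\mathbb S$.

**(S)** $N_h^B$ is fine for every $B\in\mathbb S$.

Each then holds for all smooth $B$ as well. In Velčić's case $\delta=h$ we have $\ell=1$. Fine then means weakly convergent to $0$, so both conditions are automatic.

### Results

**Theorem 1.** Consider any composite, and let $\mathcal V$ be any set of four pairwise non-parallel unit vectors.

(a) (S) implies $\mathcal F^-\ge\mathcal F$.

(b) (K) implies $\mathcal F^+\le\mathcal F$.

(c) If (S) holds and $\mathcal F^+(v_\nu)\le\mathcal F(v_\nu)$ for all $\nu\in\mathcal V$, then (K) holds.

(d) If (K) holds and $\mathcal F^-(v_\nu)\ge\mathcal F(v_\nu)$ for all $\nu\in\mathcal V$, then (S) holds.

Thus any two of (K), (S) and "$\mathcal I_h$ $\Gamma$-converges to $\mathcal F$" imply the third.

The accompanying compactness statement is known; it is (F2) below.

**Proposition 2.**

(i) Let $\Theta=\operatorname{diag}(1,1,-1)$. If $Q_h(x',-x_3,\Theta G\Theta)=Q_h(x',x_3,G)$, then (S) holds. For such composites, $\mathcal I_h$ $\Gamma$-converges to $\mathcal F$ **if and only if** (K) holds.

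(ii) Suppose that $\omega$ is, up to a null set, a union of open sets $V$ with the following property. For every sequence $a_h\to0$ in $\mathbb R^2$ there are $a_h'=a_h+o(\ell)$ such that $\mathbb L_h(x'+a_h',x_3)-\mathbb L_h(x)\to0$ locally in measure on $V\times I$. Then (K) and (S) hold.

(iii) If $\mathbb L_h(x)=\mathbb L(x'/h,x_3)$ with $\mathbb L$ stationary and ergodic under planar translations, then (K) and (S) hold almost surely.

(iv) Every composite satisfies (K) and (S) if $\delta/h\to\infty$ slowly enough.

Part (ii) covers periodic media with period $\varepsilon\ll\ell$, where the pattern may depend arbitrarily on $h$ and $x_3$. It also covers $\mathbb L_h=\mathbb L(x,x'/\varepsilon)$ with $\varepsilon\ll\ell$ and $z\mapsto\mathbb L(\cdot,z)\in C(\bar\Omega)$ Bohr almost periodic, and patchworks of such media.

For the counterexamples let $\omega=(-1,1)^2$ and $W_h(x,G)=a_h(x')\operatorname{dist}^2(G,SO(3))$. Let $a$ be $1$-periodic, equal to $1$ on $[0,\frac12)$ and to $2$ on $[\frac12,1)$. Material L is $a_h=a(x_1/\varepsilon_h)$, and material H is $a_h=4/3$.

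**Theorem 3.** Let $\delta$ be any scaling as above.

(a) *Nonlocality.* Fill each of the halves $\{x_2>0\}$ and $\{x_2<0\}$ with L or H. If $\varepsilon_h\to0$ slowly enough, then at the state $v_{e_1}$
$$\mathcal F^\pm_{LL}=\mathcal F^\pm_{HH}=\tfrac49<\min\{\mathcal F^-_{LH},\mathcal F^-_{HL}\}.$$

(b) *The critical scale.* Fill $\omega$ with L and take $\varepsilon_h=\ell$. Then no $\Gamma$-limit of a subsequence has the form $\int_\omega q(x',B_v)$ with $q(x',\cdot)$ quadratic.

A density determined locally by the material would give $\mathcal F_{LL}+\mathcal F_{HH}=\mathcal F_{LH}+\mathcal F_{HL}$ for the four limits. So (a) excludes every such density, even a discontinuous one.

## 3. Tools

Suppose that $\|\operatorname{dist}(\nabla_hy_h,SO(3))\|\le Ch\delta$. Then the strains
$$E_h=\frac{\sqrt{\nabla_hy_h^T\nabla_hy_h}-\mathrm{Id}}{h\delta}$$
are bounded in $L^2$. We use the following known facts.

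**(F1)** There are uniformly bounded $R_h\in H^1(\omega;\mathbb R^{3\times3})$ with $\|\nabla_hy_h-R_h\|\le Ch\delta$ and $\|\nabla R_h\|\le C\delta$, such that $R_h\in SO(3)$ outside a set of measure at most $C(h\delta)^2$. To obtain them, compose the field of [FJM2, Theorem 6] with a bounded Lipschitz map that equals the nearest-point projection near $SO(3)$.

**(F2)** Up to rigid motions and a subsequence, $y_h$ converges to a state $v$, and $E_h\rightharpoonup E$ with $E''=A(x')+x_3B_v$. If $\delta\equiv1$, then also $\nabla_hy_h\to(\nabla v|n_v)$ in $L^2$. See [FJM1] and [FJM2, Lemmas 1 and 2].

**(F3)** If instead $\delta/h\to\lambda\in(0,\infty)$, every weak limit of $E_h$ satisfies $E''=A-x_3\nabla^2v$, where $v\in H^2$ and $A=\operatorname{sym}\nabla u+\frac\lambda2\nabla v\otimes\nabla v$ [FJM2, Lemma 2]. Hence $\operatorname{inc}A=-\lambda\det\nabla^2v$.

**(F4)** Let $V\in H^1(D;\mathbb R^2)$ on a disc $D$, with $\nabla V$ symmetric and singular. Then $V$ is continuous. Moreover, each point has a neighbourhood on which $V$ is constant, or lies on a chord of $D$ on which $V$ is constant [P].

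**(F5)** Let $v$ be a smooth state. Through each point where $B_v\ne0$ passes a *ruling*: a segment with endpoints on $\partial\omega$, along which $B_v\neq0$ and whose direction spans $\ker B_v$ [HN].

**(F6)** States in $C^\infty(\bar\omega)$ are $H^2$-dense among states.

For $\delta\equiv1$, (F6) is proved in [H]. For $\delta\to0$ it follows from that case. After a small dilation, $v$ is defined on a smooth convex domain containing $\bar\omega$, and $\nabla v$ is bounded there by (F4). A small multiple of $v$ is then the third component of an $H^2$ isometry [FJM2, Theorem 7]. Approximate this isometry by smooth ones and take third components.

Write $\Sigma_h\perp\mathcal N$ if $\int\Sigma_h:P_h\to0$ for every null sequence. Let $\overline{\mathcal N}$ be the closure of $\mathcal N$ in the seminorm $\limsup_h\|\cdot\|$.

**Lemma 4.** Let $B$ be smooth.

(i) $\Sigma_h^B\perp\mathcal N$, and $\int\Sigma_h^B:(A'+x_3B')\to\int b(B,B')$ for all $A',B'\in L^2(\omega;\mathbb S)$. In particular, $N_h^B\rightharpoonup0$ and $\int Q_h(Z_h^B)\to\int b(B)$.

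(ii) Suppose that $Z_h-A-x_3B\in\overline{\mathcal N}$ for some $A\in L^2(\omega;\mathbb S)$, that $\mathbb L_hZ_h\perp\mathcal N$, and that $N(\mathbb L_hZ_h)\rightharpoonup0$. Then $\|Z_h-Z_h^B\|\to0$.

(iii) $K_h^B$ is fine if and only if $\nabla^2\varphi_h^B$ is fine.

*Proof.* (i) Let $B=B_i$. By (V1), along every subsequence and for all $t\in\mathbb R$,
$$\liminf\int Q_h\big(Z_h^B+t(A'+x_3B'+P_h)\big)\ge\int Q(\mathsf AB+tA',B+tB').$$
At $t=0$ the integrals converge to the right-hand side. Comparing the terms linear in $t$ proves (i) for $B_i$. For general $B$, multiply the test fields by $\zeta_i$ and sum.

(ii) The difference $Z_h-Z_h^B$ is $A-\mathsf AB$ plus an element of $\overline{\mathcal N}$. Both stresses are asymptotically orthogonal to it, so $\int Q_h(Z_h-Z_h^B)\to0$.

(iii) We have $K_h^B+\nabla^2\varphi_h^B=\operatorname{sym}\nabla\big(12\int_Ix_3(\chi_1^B,\chi_2^B)\,dx_3\big)+o(1)$. Poincaré's inequality gives, for every $\chi$,
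$$\Big|\int_Ix_3\chi\,dx_3\Big|^2\le h^2\int_I|\nabla_h\chi|^2dx_3. \tag{4}$$
Since $h\ll\ell$, the sum $K_h^B+\nabla^2\varphi_h^B$ is fine. ∎

## 4. The lower bound

Following the principle of Murat and Tartar, we test the strain against the corrector stress. The difficulty is that the nonlinear membrane strain is not compatible. We show that it is almost compatible below the length $\ell$.

**Proposition 5.** Assume (S). Let $y_h\to v$ have bounded energy, and let $B=B_v$. Then for every smooth $B'$,
$$\int_\Omega\Sigma_h^{B'}:(E_h-x_3B)\to0 .$$

*Proof.* Write $\Sigma=\Sigma_h^{B'}$. By 2-equi-integrability we may assume that $B'$ has compact support in $\omega$. Fix $\zeta\in C_c^\infty(\omega)$ equal to $1$ on that support. We may pass to subsequences freely.

Call a sequence *negligible* if it is bounded in $L^2$ and tends to $0$ in measure. It then tends to $0$ in $L^1$, and its pairing with $\Sigma$ tends to $0$.

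**Step 1: splitting the strain.** We start from the decomposition used in [HNV, MV1]. Write $R=(d_1|d_2|n)$ for the field in (F1), and put
$$\bar y=\int_Iy\,dx_3,\qquad p_j=\frac{\partial_j\bar y-d_j}{h\delta},\qquad\eta=\frac{y-\bar y-hx_3n}{h\delta}.$$
Then
$$\frac{\nabla_hy-R}{h\delta}=\Big(p_1+x_3\frac{\partial_1n}\delta\,\Big|\,p_2+x_3\frac{\partial_2n}\delta\,\Big|\,0\Big)+\nabla_h\eta .$$
So $p_j$ and $\nabla_h\eta$ are bounded in $L^2$. Since $\int_I\eta\,dx_3=0$, we have $\|\eta\|\le Ch$.

Let $\tilde\eta$ be the pointwise projection of $\eta$ onto the ball of radius $\sqrt h$. It equals $\eta$ outside a set of measure $O(h)$. Put $\chi=R^T\tilde\eta$. Then $\operatorname{sym}\nabla_h\chi$ is null and $R^T\nabla_h\eta-\nabla_h\chi$ is negligible.

By Taylor's formula, $E_h-\operatorname{sym}\big(R^T(\nabla_hy-R)\big)/(h\delta)$ is negligible. So is $n\cdot\partial_jn/\delta$, which vanishes a.e. where $R\in SO(3)$. For $i,j\in\{1,2\}$ put
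$$m_{ij}=d_i\cdot p_j,\qquad s_j=n\cdot p_j,\qquad k_{ij}=d_i\cdot\partial_jn/\delta .$$
These fields are bounded in $L^2(\omega)$, and
$$E_h=\operatorname{sym}m+x_3\operatorname{sym}k+\operatorname{sym}(e_3\otimes s)+\text{null}+\text{negligible}. \tag{5}$$

**Step 2: compatibility.** Let $O_1(t)$ denote a term of $L^1$ norm at most $Ct$. By (F1) and Cauchy–Schwarz, $\nabla(R^TR)=O_1(h\delta^2)$. Put
$$z=\partial_1d_2-\partial_2d_1=-h\delta(\partial_1p_2-\partial_2p_1),\qquad c_j=d_2\cdot\partial_jd_1 .$$
Then
$$n\cdot z=-\delta(k_{21}-k_{12})+O_1(h\delta^2),\qquad d_i\cdot z=-c_i+O_1(h\delta^2).$$
The product rule gives
$$\operatorname{curl}s=-\frac{n\cdot z}{h\delta}+O_1(\delta),\qquad(\operatorname{curl}m)_i=-\frac{d_i\cdot z}{h\delta}+O_1(\delta).$$
Both $\operatorname{curl}c$ and $\delta\operatorname{curl}k$ are quadratic in $\nabla R$, hence $O_1(\delta^2)$. Since $\operatorname{inc}=\operatorname{curl}\operatorname{curl}$, we obtain
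$$\operatorname{curl}k=O_1(1),\qquad k_{21}-k_{12}-h\operatorname{curl}s=O_1(h), \tag{6}$$
$$\operatorname{inc}(\zeta m)=O_1(\ell^{-2})+\operatorname{div}O_1(1). \tag{7}$$

Moreover $k\rightharpoonup B$. For $\delta\equiv1$ this holds because $R\rightharpoonup(\nabla v|n_v)$ in $H^1$. For $\delta\to0$ we have $R\to\mathrm{Id}$ in $L^2$, so $k_{ij}+\partial_j(e_3\cdot d_i)/\delta\to0$ in $L^1$. Also $e_3\cdot d_i/\delta=\partial_i\bar y_3/\delta-he_3\cdot p_i\to\partial_iv$ in distributions.

**Step 3: bending and shear.** We use Helmholtz decompositions on $\mathbb T$, with mean-zero potentials and $\nabla^\perp=(-\partial_2,\partial_1)$. The operator $\nabla^\perp\Delta^{-1}$ has an integrable kernel, so it is compact on $L^1(\mathbb T)$. By (6), the divergence-free part of $\zeta k$ is precompact in $L^1$. Subtracting weak limits gives
$$\zeta(k-B)=\nabla\theta+\text{negligible},\qquad\theta\rightharpoonup0\text{ in }H^1 .$$

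Write $\theta=-\nabla\varphi+\theta^0$ and $\zeta s=\nabla w+s^0$, with $\theta^0,s^0$ divergence-free. Then $\varphi\rightharpoonup0$ in $H^2$ and $w$ is bounded in $H^1$. By (6) and the symmetry of $B$,
$$q:=\operatorname{curl}(\theta^0-hs^0)\to0\quad\text{in }L^1 .$$
Put $\mathcal J=(1-h^2\Delta)^{-1}$ and $g=\mathcal J(hs^0-h^2\Delta\theta^0)$. By Plancherel's theorem, $\nabla g$ and $g/h$ are bounded in $L^2$. Since $\Delta f=\nabla^\perp\operatorname{curl}f$ for divergence-free $f$,
$$\nabla(g-\theta^0)=-\nabla\nabla^\perp\Delta^{-1}\mathcal Jq,\qquad g/h-s^0=-h\nabla^\perp\mathcal Jq .$$
The operators $\mathcal J$ and $h\nabla\mathcal J$ are uniformly bounded on $L^1$, and $\nabla^2\Delta^{-1}$ is of weak type $(1,1)$. So both differences are negligible, and
$$\zeta\big[x_3(\operatorname{sym}k-B)+\operatorname{sym}(e_3\otimes s)\big]=-x_3\nabla^2\varphi+\operatorname{sym}\nabla_h(x_3g,w)+\text{negligible}.$$

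Along a subsequence, $w\rightharpoonup w_\infty$ in $H^1$. Choose smooth $w^\sharp_h\to w_\infty$ in $H^1$ with $h\|\nabla^2w_h^\sharp\|\to0$. Replacing $(x_3g,w)$ by $(x_3g+hx_3\nabla w^\sharp,\,w-w^\sharp)$ changes its symmetrized scaled gradient by $o(1)$. The right-hand side is therefore null plus negligible, and its pairing with $\Sigma$ tends to $0$.

**Step 4: stretching.** It remains to show that $\int N_h^{B'}:\zeta m\to0$. In Fourier variables one checks that
$$\operatorname{sym}(\zeta m)=\text{const}+\operatorname{sym}\nabla u+\operatorname{cof}\nabla^2\Delta^{-2}\operatorname{inc}(\zeta m),$$
with $u$ bounded in $H^1(\mathbb T)$. Fix $\tau\in(0,1)$ and put $t=\tau\ell^2$. Applying $1-e^{t\Delta}$ gives
$$\operatorname{sym}(\zeta m)=e^{t\Delta}\operatorname{sym}(\zeta m)+\operatorname{sym}\nabla(u-e^{t\Delta}u)+\operatorname{cof}\nabla^2\Delta^{-1}f,$$
where $f=-\int_0^te^{\sigma\Delta}\operatorname{inc}(\zeta m)\,d\sigma$.

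The pairing of the first term with $N_h^{B'}$ tends to $0$ by (S). The second term is null. The third is bounded in $L^2$ uniformly in $\tau$, and (7) gives
$$\|f\|_{L^1}\le C(t\ell^{-2}+\sqrt t)=C\tau+o(1).$$
By the weak type estimate, the third term exceeds $\sqrt\tau$ only on a set of measure at most $C\sqrt\tau+o(1)$. Since $N_h^{B'}$ is 2-equi-integrable, letting $h\to0$ and then $\tau\to0$ finishes the proof. ∎

**Proof of Theorem 1(a).** Let $y_h\to v$ have bounded energy. Put $\tilde E_h=E_h$ where $\operatorname{dist}(\nabla_hy_h,SO(3))\le\sqrt{h\delta}$, and $\tilde E_h=0$ elsewhere. Then $E_h-\tilde E_h$ is negligible. Frame indifference and the expansion of $W_h$ give $\mathcal I_h(y_h)\ge\int Q_h(\tilde E_h)-o(1)$. For smooth $B'$,
$$Q_h(\tilde E_h)=Q_h(\tilde E_h-Z_h^{B'})+2\Sigma_h^{B'}:\tilde E_h-Q_h(Z_h^{B'}).$$
Proposition 5 and Lemma 4 now yield
$$\mathcal I_h(y_h)\ge\int_\omega\big(2b(B',B_v)-b(B')\big)+\frac\alpha{|\omega|}\|E_h-Z_h^{B'}\|_{L^1}^2-o(1). \tag{8}$$
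Let $h\to0$ and then $B'\to B_v$ in $L^2$. ∎

## 5. The upper bound

Fix a smooth state $v$. Put $B=B_v$, $U=\omega\setminus\overline{\{B\ne0\}}$ and
$$\mathcal A=\big\{\operatorname{sym}\nabla u+wB+\tfrac12\nabla z\otimes\nabla z:\ u\in C^\infty(\bar\omega;\mathbb R^2),\ w\in C^\infty(\bar\omega),\ z\in C_c^\infty(U)\big\}.$$
The strains $\operatorname{sym}\nabla u+wB$ were used by Schmidt [S]. The use of Nash-type wrinkles on flat parts is due to Padilla-Garza; see [BNPS]. We give a proof that applies to every smooth state.

**Lemma 6.** $\mathcal A$ is dense in $L^2(\omega;\mathbb S)$.

*Proof.* Let $X$ be the closure of the linear space $\{\operatorname{sym}\nabla u+wB\}$. We first show that $X$ contains every field vanishing on $U$.

Let $\sigma\perp X$, extended by zero. Then $\operatorname{div}\sigma=0$ in $\mathbb R^2$ and $\sigma:B=0$. Hence $\sigma=\operatorname{cof}\nabla^2f$ with $f\in H^2_{\rm loc}(\mathbb R^2)$. On each of the finitely many components $O_i$ of $\mathbb R^2\setminus\bar\omega$, the function $f$ equals an affine function $f_i$. By Hardy's inequality, $(f-f_i)/\operatorname{dist}^2(\cdot,\partial\omega)$ is square integrable near $\partial O_i$.

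Near a point where $B\ne0$, parametrize the rulings by $\Psi(s,t)=\gamma(s)+t\tau(s)$. Here $\gamma$ is a unit-speed curve orthogonal to the rulings and $|\tau|=1$. Then $\partial_s\Psi=J\gamma'$, where $J$ is affine in $t$ and $J(s,0)=1$. A local potential $V$ with $\nabla V=B$ is constant on rulings. Differentiating $V\circ\Psi$ in $s$ gives
$$J\operatorname{tr}B(\Psi)=\operatorname{tr}B(\gamma).$$
As $B$ is bounded, $J>0$ on each closed ruling. So $\Psi$ is a local diffeomorphism there, endpoints included.

The equation $\sigma:B=0$ says that $f$ is affine on almost every ruling. Let such a ruling end on $\partial O_i$ at $t=t_+$. By Hardy's inequality and Fubini's theorem, for almost every $s$ the function $(f-f_i)(\Psi(s,t))/(t_+-t)^2$ is square integrable as $t\uparrow t_+$. Its numerator is affine in $t$, so it vanishes identically.

Thus the continuous function $\prod_i(f-f_i)$ vanishes on $\overline{\{B\ne0\}}$. Since $\nabla^2f=0$ a.e. on $\{f=f_i\}$, we get $\sigma=0$ a.e. outside $U$. This proves the claim about $X$.

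Next, let $a\in C_c^\infty(U)$ and $\xi\in\mathbb R^2$. Replace $z$ and $u$ by
$$z+\tfrac{2a}j\sin(j\xi\cdot x'),\qquad u-\tfrac{2a}j\sin(j\xi\cdot x')\nabla z-\tfrac{a^2}{2j}\sin(2j\xi\cdot x')\,\xi .$$
This changes the corresponding element of $\mathcal A$ by $a^2\xi\otimes\xi+O(1/j)$. So $\overline{\mathcal A}$ is invariant under addition of $X$ and of positive semidefinite fields that vanish outside $U$. Every bounded $A$ is a sum of these two kinds, since for large $c$
$$A=\big[-c\,\mathrm{Id}+1_{\omega\setminus U}(A+c\,\mathrm{Id})\big]+1_U(A+c\,\mathrm{Id}).\qquad∎$$

**Lemma 7.** Let $A\in\mathcal A$. Let $\varphi=\varphi_h(x')$ and $\chi=\chi_h(x)$ be such that $\ell^{-2}\varphi$, $\ell^{-1}\nabla\varphi$, $\nabla^2\varphi$, $\chi$ and $\nabla_h\chi$ are bounded in $L^\infty$. Then there are $y_h\to v$ with $\mathcal I_h(y_h)=\int Q_h(E_h)+o(1)$ and, uniformly on $\Omega$,
$$\big|E_h-\big(A+x_3B-x_3\nabla^2\varphi+\operatorname{sym}\nabla_h\chi+\ell^{-2}\varphi B\big)\big|\le C_v|\chi|+C\ell^{-2}|\nabla\varphi|^2+o(1).$$
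The constant $C$ is absolute, and $C_v$ depends only on $v$.

*Proof.* If $\delta\equiv1$, put $y^0=v$. If $\delta\to0$, put $y^0=(\Phi,\delta v)$, where $\nabla\Phi^T\nabla\Phi=\mathrm{Id}-\delta^2\nabla v\otimes\nabla v$. This metric is flat because $\det\nabla^2v=0$. Integrating its connection form and then the rotated coframe gives such a $\Phi$ with $\Phi-\mathrm{id}=O(\delta^2)$ in every $C^m$; compare [FJM2, Theorem 7].

In both cases $y^0$ is an isometry whose second and third derivatives are $O(\delta)$. Its normal $n^0$ is locally constant on $U$, and its second fundamental form is $\mathrm{II}=\delta(B+o(1))$.

With $u,w,z$ representing $A$, set
$$Y=y^0+h\delta\,\nabla y^0u+(hw+\sqrt{h\delta}\,z)\,n^0 .$$
Then $Y-y^0=o(\delta)$ in $C^2$, because $h\ll\delta$. Since $z\nabla n^0=0$ and second derivatives of $y^0$ are normal,
$$\nabla Y=\nabla y^0(\mathrm{Id}+h\delta\nabla u+hw\,\mathrm{II})+n^0\otimes\big(\sqrt{h\delta}\,\nabla z+O(h)\big).$$
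So the frame $F=(\nabla Y|n_Y)$, with $n_Y$ the unit normal, satisfies
$$F^TF=\mathrm{Id}+2h\delta A+o(h\delta),\qquad F^{-1}(\nabla n_Y|0)=\delta(B+o(1)),$$
and $|\nabla F|\le C_v\delta$ for small $h$.

Let $\psi$ be given by (2), and define $y_h=Y+hx_3n_Y+h\delta F\psi$. With the skew matrix $\Xi=e_3\otimes\nabla\varphi-\nabla\varphi\otimes e_3$, we have $\nabla_h\psi=\nabla_h\chi-x_3\nabla^2\varphi+\Xi/h$. Using $\delta/h=\ell^{-2}$, we find
$$\nabla_hy_h=F(\mathrm{Id}+\delta\Xi+h\delta H),$$
$$H=(x_3+\ell^{-2}\varphi)B-x_3\nabla^2\varphi+\nabla_h\chi+O(C_v|\chi|)+o(1).$$
Here $H$ is bounded and $\delta\Xi\to0$ uniformly. Therefore
$$\nabla_hy_h^T\nabla_hy_h=\mathrm{Id}+2h\delta\big(A+\operatorname{sym}H+\tfrac12\ell^{-2}\Xi^T\Xi+o(1)\big),$$
and $\det\nabla_hy_h>0$. This proves the estimate. Frame indifference and the expansion of $W_h$ give the energy identity. The convergence $y_h\to v$ follows from the formulas for $y_h$ and $\nabla_hy_h$. ∎

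**Proposition 8.** Assume (K). Let $0\le t\le1$, and let $f_h(x')$ be smooth with $|f_h|\le t\ell^2$, $|\nabla f_h|\le t\ell$ and $|\nabla^2f_h|\le t$. Then there are $y_h\to v$ with
$$\limsup\Big(\mathcal I_h(y_h)-2\ell^{-2}\int_\omega f_h\,N_h^B:B\Big)\le\mathcal F(v)+C_vt^2 .$$

*Proof.* Fix $\eta>0$, and extend $\varphi^B,\chi^B$ by zero to a disc containing $\bar\omega$. We use the truncation results for 2-equi-integrable sequences [V, Corollaries A.2 and A.4]. They give $\tilde\varphi,\tilde\chi$ such that, for all $h$,
$$\|\tilde\varphi\|_{W^{2,\infty}}+\|\tilde\chi\|_\infty+\|\nabla_h\tilde\chi\|_\infty\le C_\eta,$$
$$\|\tilde\varphi-\varphi^B\|_{H^2}+\|\tilde\chi-\chi^B\|+\|\nabla_h(\tilde\chi-\chi^B)\|\le\eta .$$

Let $\rho$ be an even mollifier of radius $\tau\ell$, and put $\varphi^\flat=\tilde\varphi-\rho*\tilde\varphi$ on $\omega$. Then $|\varphi^\flat|\le C_\eta\tau^2\ell^2$ and $|\nabla\varphi^\flat|\le C_\eta\tau\ell$. By (K) and Lemma 4(iii), $\rho*\nabla^2\varphi^B\to0$ in $L^2$. Hence $\|\nabla^2\varphi^\flat-\nabla^2\varphi^B\|\le2\eta+o(1)$.

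Apply Lemma 7 with $\varphi=\varphi^\flat+f_h$ and $\chi=\tilde\chi$. With $D_h=-x_3\nabla^2f_h+\ell^{-2}f_hB$, we get
$$\limsup\|E_h-Z_h^B-D_h\|\le\|A-\mathsf AB\|+C_v\eta+C_\eta\tau^2+Ct^2 .$$
Let $\tau\to0$, then $\eta\to0$, then $A\to\mathsf AB$ using Lemma 6. A diagonal sequence $y_h\to v$ satisfies
$$\mathcal I_h(y_h)\le\int Q_h(Z_h^B+D_h)+C_vt^2+o(1).$$
Now $\|D_h\|\le C_vt$, and $x_3\nabla^2f_h$ is null. Expanding the square and using Lemma 4(i) gives the claim. ∎

**Proof of Theorem 1(b).** Proposition 8 with $t=0$ gives $\mathcal F^+(v)\le\mathcal F(v)$ for smooth states. The general case follows from (F6), the $H^2$-continuity of $\mathcal F$, and the lower semicontinuity of $\mathcal F^+$. ∎

## 6. Necessity

Any three of the matrices $\nu\otimes\nu$, $\nu\in\mathcal V$, form a basis of $\mathbb S$.

### Proof of Theorem 1(d)

Fix $\nu\in\mathcal V$, and put $B=\nu\otimes\nu$ and $g_h=N_h^B:B$. For a small absolute constant $c>0$, the functions
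$$f_h=-ct\ell^2e^{\ell^2\Delta}\operatorname{sign}(e^{\ell^2\Delta}g_h)$$
are admissible in Proposition 8. Since $\mathcal F^-(v_\nu)\ge\mathcal F(v_\nu)$, we obtain
$$2ct\limsup\|e^{\ell^2\Delta}g_h\|_{L^1}\le Ct^2 .$$
Letting $t\to0$ shows that $e^{\ell^2\Delta}g_h\to0$ in $L^1$. The heat semigroup preserves 2-equi-integrability, so $g_h$ is fine.

By Lemma 4(i), for every $B\in\mathbb S$ we have $N_h^B\rightharpoonup0$ and $\operatorname{div}N_h^B\to0$ in $H^{-1}(\mathbb T)$. Up to an error that tends to $0$ in $L^2$, therefore,
$$\hat N_h^B(\xi)=\gamma_h(\xi,B)\,\frac{\xi^\perp\otimes\xi^\perp}{|\xi|^2}\qquad(\xi\ne0),$$
with $\gamma_h$ linear in $B$. For each $\xi$, at least three $\nu\in\mathcal V$ satisfy $|\xi^\perp\cdot\nu|\ge c_{\mathcal V}|\xi|$. So $\gamma_h(\xi,\cdot)$ is controlled by the Fourier coefficients of the four fine sequences $g_h$, up to such an error. This proves (S). ∎

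### Proof of Theorem 1(c)

The correctors may oscillate on arbitrarily many scales above $\ell$. We first derive a constraint at each scale. We then add up the scales with a heat martingale, a device familiar from harmonic analysis [BM].

For $\nu\in\mathcal V$, choose $y_h^\nu\to v_\nu$ with $\limsup\mathcal I_h(y_h^\nu)\le\mathcal F(v_\nu)$. By (8), their strains satisfy
$$\|E_h^\nu-Z_h^{\nu\otimes\nu}\|_{L^1}\to0 .$$
In this proof $x$ denotes a point of $\mathbb T$, and $f(x,t)=(e^{t\Delta}f)(x)$. Define linear maps $T_h(x):\mathbb S\to\mathbb S$ by
$$T_hB=B-\nabla^2\varphi_h^B .$$
By Lemma 4(iii), we must show that $T_h(\cdot,\ell^2)\to\mathrm{Id}$ in $L^2$.

Since $T_h\rightharpoonup\mathrm{Id}$, we can choose $t_h\to0$ with $t_h>\ell^2$ so slowly that $T_h(\cdot,t_h)\to\mathrm{Id}$ uniformly. Choose smooth $\mathsf A_h\to\mathsf A$ in $L^1$ with $\sqrt{t_h}\,\|\nabla\mathsf A_h\|_\infty\to0$. Put
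$$p_h=|T_h|^2+\sum_\nu\int_I\Big(\frac{\operatorname{dist}^2(\nabla_hy_h^\nu,SO(3))}{(h\delta)^2}+|\nabla_h\chi_h^{\nu\otimes\nu}|^2\Big)dx_3,$$
$$q_h=|\mathsf A-\mathsf A_h|+\sum_\nu\int_I|E_h^\nu-Z_h^{\nu\otimes\nu}|\,dx_3 .$$
Then $p_h$ is bounded in $L^1$, and $\|q_h\|_{L^1}=o(\epsilon_h)$ for some positive $\epsilon_h\to0$.

Fix $\Lambda>0$ and an open set $\omega'\Subset\omega$. Call $(x,t)$ *good* if
$$x\in\overline{\omega'},\qquad\ell^2\le t\le t_h,\qquad p_h(x,t)\le\Lambda,\qquad q_h(x,t)\le\epsilon_h .$$

**Step 1: for $\nu\in\mathcal V$ and $B=\nu\otimes\nu$, $\det(T_h(x,t)B)\to0$ uniformly over good points.**

Take any sequence of good points $(x_h,r_h^2)$. It suffices to prove convergence along a subsequence. Rescale by
$$\hat y(z,x_3)=r_h^{-1}y_h^\nu(x_h+r_hz,x_3),\qquad\hat h=h/r_h,\qquad\hat\delta=r_h\delta .$$
Then $\hat h,\hat\delta\to0$ and $\hat h\hat\delta=h\delta$. Along a subsequence, $\hat\delta/\hat h=r_h^2/\ell^2\to\lambda\in[1,\infty]$.

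The bound on $p_h$ gives $\|\operatorname{dist}(\nabla_{\hat h}\hat y,SO(3))\|\le C_D\hat h\hat\delta$ over every disc $D$. By (F2) and (F3), the rescaled strains converge weakly in $L^2_{\rm loc}$, along a subsequence, to a field $E$ with $E''=A+x_3K$. Here $K$ is locally a Hessian, and
$$\det K=0\ \text{ if }\lambda=\infty,\qquad\operatorname{inc}A=-\lambda\det K\ \text{ if }\lambda<\infty .$$

By the bound on $q_h$, the rescaled correctors have the same limit in distributions. By (3), the rescaled $N(Z_h^B)$ is the sum of a symmetrized gradient, the field $\mathsf A_h(x_h+r_hz)B$ whose gradient tends to $0$, and a term tending to $0$ in $L^1_{\rm loc}$. So $\operatorname{inc}A=0$. In both cases, $\det K=0$ on $\mathbb R^2$.

By (4), the bound on $p_h$ and $h/r_h\to0$, we have $T_h(x_h+r_h\cdot)B\to K$ in distributions. This sequence is bounded in $L^2(\mathcal G\,dz)$, where $\mathcal G$ is the planar heat kernel at time $1$. Hence
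$$T_h(x_h,r_h^2)B\to\int K\,\mathcal G\,dz .$$

It remains to find a fixed $\tau\ne0$ with $K\tau=0$. Write $K=\nabla V$, and assume that $V$ is not constant. Let $\mathcal C$ be the closed set of points near which $V$ is not constant. Apply (F4) on growing discs. Each point of $\mathcal C$ then lies on a full line on which $V$ is constant.

By continuity, $V(\mathcal C)=V(\mathbb R^2)$, so these lines carry at least two different values. Lines with different values are disjoint, so all the lines have one direction $\tau$. On a line of direction $\tau$ that misses $\mathcal C$, the map $V$ is locally constant. Thus $K\tau=\partial_\tau V=0$, and Step 1 follows.

**Step 2: a pointwise inequality.** Let $\Pi T=\big((T(\nu\otimes\nu))\nu^\perp\big)_{\nu\in\mathcal V}$. We claim that
$$|\nabla T_h(x,t)|^2\le C|\nabla\,\Pi T_h(x,t)|^2. \tag{9}$$
The maps $X_j=\partial_jT_h$ satisfy $(X_1B)e_2=(X_2B)e_1$ for all $B\in\mathbb S$, because $T_hB$ is curl-free. By finite dimensionality, it suffices to show that this relation and $\Pi X_1=\Pi X_2=0$ force $X_1=X_2=0$.

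If $\Pi X_j=0$, the four matrices $\nu\otimes\nu$ are eigenvectors of $X_j$. Any three of them form a basis, so $X_j=c_j\mathrm{Id}$. Taking $B=\mathrm{Id}$ gives $c_1e_2=c_2e_1$, so $c_1=c_2=0$.

**Step 3: summing over scales.** Let $\mathsf x_\sigma$ be Brownian motion on $\mathbb T$ with generator $\Delta$ and uniform initial law. For $0\le\sigma\le\sigma_*:=t_h-\ell^2$, put
$$\mathsf T_\sigma=T_h(\mathsf x_\sigma,t_h-\sigma),$$
and define $\mathsf p_\sigma,\mathsf q_\sigma$ in the same way. These are continuous martingales, and $\mathsf T_0=\mathrm{Id}+o(1)$ uniformly. Let $\theta$ be the first time, capped at $\sigma_*$, at which
$$|\mathsf T_\sigma-\mathrm{Id}|\ge\tfrac12,\quad\text{or}\quad\mathsf p_\sigma\ge\Lambda,\quad\text{or}\quad\mathsf q_\sigma\ge\epsilon_h,\quad\text{or}\quad\mathsf x_\sigma\notin\omega'. \tag{10}$$
For small $h$ we have $|\mathsf T_\theta-\mathrm{Id}|\le\frac12$. If $\theta>0$, the point $(\mathsf x_\theta,t_h-\theta)$ is good, by continuity.

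Fix $\nu\in\mathcal V$, and put $M=\mathsf T_\theta(\nu\otimes\nu)$ and $\tau=\nu^\perp$. Then $M$ is bounded and $M\nu\cdot\nu\ge\frac12$. Also $\det M=o(1)$ uniformly: by Step 1 if $\theta>0$, and directly if $\theta=0$. So the smaller eigenvalue of $M$ is $o(1)$, and $M\tau\cdot\tau\ge-o(1)$.

Optional stopping gives $\mathbb E[M\tau\cdot\tau]=o(1)$. Hence $M\tau\cdot\tau\to0$ in mean. The same holds for
$$(M\nu\cdot\tau)^2=(M\nu\cdot\nu)(M\tau\cdot\tau)-\det M .$$
Thus $\mathbb E|\Pi\mathsf T_\theta|^2\to0$. Itô's isometry and (9) now give
$$\mathbb E|\mathsf T_\theta-\mathsf T_0|^2=2\,\mathbb E\int_0^\theta|\nabla T_h|^2(\mathsf x_\sigma,t_h-\sigma)\,d\sigma\le C\,\mathbb E|\Pi\mathsf T_\theta-\Pi\mathsf T_0|^2\to0 .$$

So stopping by the first condition in (10) has probability $o(1)$. By Doob's inequality, the second and third conditions have probability at most $C/\Lambda+o(1)$. Since $t_h\to0$, the probability that the fourth occurs while $\mathsf x_{\sigma_*}\in\omega$ is at most $C|\omega\setminus\omega'|+o(1)$. As $\mathsf x_{\sigma_*}$ is uniformly distributed, for every $\eta>0$
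$$\limsup_h\big|\{x\in\omega:|T_h(x,\ell^2)-\mathrm{Id}|>\eta\}\big|\le C/\Lambda+C|\omega\setminus\omega'| .$$

Let $\Lambda\to\infty$ and $\omega'\uparrow\omega$. Then $T_h(\cdot,\ell^2)\to\mathrm{Id}$ in measure on $\omega$. Outside $\bar\omega$ the convergence holds pointwise, since $T_h-\mathrm{Id}$ is supported in $\omega$. By 2-equi-integrability it holds in $L^2(\mathbb T)$. This proves (K). ∎

## 7. Proof of Proposition 2

(i) Put $Z^*(x)=-\Theta Z(x',-x_3)\Theta$. This map preserves $\mathcal N$, commutes with $\mathbb L_h$, and sends $A+x_3B$ to $-A+x_3B$. Lemma 4(ii) gives $(Z_h^B)^*-Z_h^B\to0$. Since $N(\Sigma^*)=-N(\Sigma)$, it follows that $N_h^B\to0$ strongly. The equivalence then follows from Theorem 1.

(ii) Fix $B\in\mathbb S$, $\zeta\in C_c^\infty(V)$ and $a_h\to0$. Put $Z=Z_h^{\zeta B}$ and $D=Z(\cdot+a_h')-Z$. Both $D$ and $D(\cdot-a_h')$ are null. The hypothesis and 2-equi-integrability give
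$$\int Q_h(D)=\int\mathbb L_hZ:\big(D(\cdot-a_h')-D\big)+o(1)\to0 .$$
Let $f_h$ be $\zeta N_h^B$ or $\zeta K_h^B$, and let $g_h=e^{\ell^2\Delta}f_h$. Then $\|g_h(\cdot+a_h')-g_h\|\to0$. Since $\|\nabla g_h\|\le C/\ell$, the same holds with $a_h$ in place of $a_h'$.

The sequence $a_h\to0$ was arbitrary, so $g_h$ is precompact in $L^2$ by the Kolmogorov–Riesz theorem. Its weak limit is $0$, so $f_h$ is fine. A partition of unity and 2-equi-integrability remove $\zeta$.

(iii) Fix $B\in\mathbb S$. Minimize $\mathbb E\int_I\mathbb LZ:Z\,dx_3$ over $Z=A+x_3B+P$. Here $A\in\mathbb S$, and $P$ ranges over the $L^2$ closure of the fields $\operatorname{sym}\nabla\chi$ with $\chi$ stationary and $\chi,\nabla\chi$ square integrable. The Euler–Lagrange equations give $\mathbb EN(\mathbb LZ)=0$. They also give, almost surely, $\int\mathbb LZ:\nabla\psi=0$ for all $\psi\in H^1(\mathbb R^2\times I)$ of bounded support.

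Put $Z_h=Z(x'/h,x_3)$. By the ergodic theorem, almost surely $Z_h$ is 2-equi-integrable and $N(\mathbb L_hZ_h)\rightharpoonup0$. Using the fields $h\chi(x'/h,x_3)$, it also gives $Z_h-A-x_3B\in\overline{\mathcal N}$. Cutting off null sequences and using (2) shows that $\mathbb L_hZ_h\perp\mathcal N$. So $Z_h-Z_h^B\to0$ by Lemma 4(ii).

Up to $o(1)$, both $N_h^B$ and $K_h^B$ therefore have the form $f_h=1_\omega f(\cdot/h)$, with $f$ stationary of mean zero. Since $\ell\gg h$, for each $L$
$$\limsup\|e^{\ell^2\Delta}f_h\|^2\le\lim\|e^{Lh^2\Delta}f_h\|^2=|\omega|\,\mathbb E|e^{L\Delta}f|^2 .$$
The right-hand side tends to $0$ as $L\to\infty$, by the mean ergodic theorem.

(iv) If $f_h\rightharpoonup0$, then $\|e^{t\Delta}f_h\|\to0$ for each fixed $t>0$. The same holds if $t=\ell^2$ tends to $0$ slowly enough. ∎

## 8. Proof of Theorem 3

Here $Q_h=a_h|\operatorname{sym}G|^2$, so (S) holds by Proposition 2(i). Put $c=4/3$ and $B_0=e_1\otimes e_1$. The function $c/a$ takes the values $4/3$ and $2/3$ and has mean $1$. So there is a periodic $g\in W^{2,\infty}$ with $g''=c/a-1$.

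### Part (a)

For each of the four composites put $\gamma_h=c/a_h$. The field $x_3(\gamma_h-1)B_0$ is null. To see this, take $\varphi=-\varepsilon^2g(x_1/\varepsilon)$ times a cut-off in $x_2$ that converges slowly to the indicator of the laminated part.

The stress of $x_3\gamma_hB_0$ is the fixed field $cx_3B_0$. By Lemma 4(ii), $Z_h^{B_0}=x_3\gamma_hB_0+o(1)$, whichever subsequence was fixed in Section 2. Hence $\mathcal F(v_{e_1})=c|\omega|/12=4/9$ in all four cases.

For LL and HH, the function $\gamma_h$ depends only on $x_1$. Let $Y$ be the cylindrical isometry with second fundamental form $\delta\gamma_hB_0$. After a rigid motion, $Y+hx_3n_Y\to v_{e_1}$, and its strain is exactly $x_3\gamma_hB_0$. With Theorem 1(a), this gives $\mathcal F^\pm_{LL}=\mathcal F^\pm_{HH}=4/9$.

For the mixed composites we need the following.

**Claim.** There is $c_0>0$ such that $\|B_v-\gamma B_0\|_{L^1}\ge c_0$ for every state $v$ and every measurable $\gamma$ that equals $1$ on one half of $\omega$ and takes values in $\{\frac23,\frac43\}$ on the other.

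By (F6) and symmetry, we may assume that $B=B_v$ is smooth and that $\gamma=1$ on the lower half. Put $\mu=\|B-\gamma B_0\|_{L^1}$. The set
$$D=\{x'\in(-\tfrac14,\tfrac14)\times(0,1):|B-\gamma B_0|<\tfrac1{10}\}$$
has measure at least $\frac12-10\mu$. On $D$ we have $|B_{11}-1|>\frac15$ and $|B_{12}/B_{11}|<\frac14$.

So $D$ lies in the union $O$ of the rulings $x_1=s+p(s)x_2$ with $|s|<\frac12$ and $|p(s)|<\frac14$. These rulings are disjoint and cross the full height of $\omega$. Their parameters $s$ form an open set, on which $p$ is smooth.

As in Lemma 6, constancy of a potential of $B$ along rulings gives
$$B_{11}(s+p(s)x_2,x_2)\,J=B_{11}(s,0)\ne0,\qquad J=1+p'(s)x_2 .$$
Hence the Jacobian $J$ is positive, and $(B_{11}-1)J$ is affine in $x_2$. Every affine function $f$ satisfies $\int_0^1|f|\le C\int_{-1}^0|f|$. Therefore
$$\tfrac15\big(\tfrac12-10\mu\big)\le\int_{O\cap\{x_2>0\}}|B_{11}-1|\le C\int_{O\cap\{x_2<0\}}|B_{11}-1|\le C\mu .$$
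This proves the claim.

Now fix $\varepsilon$, and let $\gamma^\varepsilon$ be the function $c/a_h$ of a mixed composite with this period. Let $d(\varepsilon,h)$ be the infimum of $\|E_h-x_3\gamma^\varepsilon B_0\|_{L^1}$ over all $y$ with $\|\operatorname{dist}(\nabla_hy,SO(3))\|\le h\delta$. We have $\|\kappa(Z)\|_{L^1}\le6\|Z\|_{L^1}$. So (F2), weak lower semicontinuity and the claim give $\liminf_hd(\varepsilon,h)\ge c_0/6$.

Choose $\varepsilon_h\to0$ so slowly that $d(\varepsilon_h,h)\ge c_0/7$ for small $h$, for both mixed composites. Deformations with $\mathcal I_h\le1$ are admissible in the definition of $d$, because $a_h\ge1$. Now (8) with $B'=B_0$ gives, at $v_{e_1}$,
$$\mathcal F^-_{LH},\ \mathcal F^-_{HL}\ \ge\ \min\big\{1,\ \tfrac49+\tfrac14(c_0/7)^2\big\}>\tfrac49 .$$

### Part (b)

For $B\in\mathbb S$ put
$$\varphi=-\ell^2B_{11}\,g(x_1/\ell),\qquad Z_h=x_3(B-\nabla^2\varphi).$$
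The stress of $Z_h$ is $x_3\big(cB_{11}B_0+a_h(B-B_{11}B_0)\big)$. We check that it is orthogonal to $\mathcal N$.

For a null sequence, (4) gives $\kappa(P_h)=-\nabla^2\varphi_h+\operatorname{sym}\nabla u_h+o(1)$, with $u_h$ bounded in $H^1$ and $\|u_h\|\le Ch$. This tends weakly to $0$, which handles the part $cB_{11}B_0$ of the stress. The other part has no $11$ entry. Terms containing a derivative $\partial_2$ vanish in the limit after a cut-off and an integration by parts, since $a_h$ is independent of $x_2$. The only remaining term is $\int a_h\partial_1u_{h,2}$. After a cut-off and an $L^2$ approximation of $a$ by a smooth periodic function, it is $O(h/\ell)$. So it also tends to $0$.

Lemma 4(ii) now gives $Z_h^B=Z_h+o(1)$. In particular $K_h^{B_0}=g''(x_1/\ell)B_0+o(1)$, which is not fine along any subsequence.

Let $\mathcal F_0$ be the $\Gamma$-limit of a subsequence. Since (S) holds and (K) fails, Theorem 1(c) gives a direction $\nu$ with
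$$\mathcal F_0(v_\nu)>\mathcal F(v_\nu).$$
Let $B=\nu\otimes\nu$, and let $v^t$ be a cylinder with curvature $tB$, where $0<t\le1$. Apply Lemma 7 to $v^t$ with $A=0$, $\chi=0$ and the deflection $t\varphi$. The resulting strain is $tZ_h+O(t^2)+o(1)$, so
$$\mathcal F_0(v^t)\le t^2\mathcal F(v_\nu)+Ct^3 .$$
For small $t$ this gives $\mathcal F_0(v^t)<t^2\mathcal F_0(v_\nu)$, which is impossible for a quadratic density. ∎
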